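\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathcal M}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Lv}{\mathcal L}
\newcommand{\Cm}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\ES}{\operatorname{ES}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{A Classification of Elicitable Capital Allocation Rules}
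\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Comparative backtests of risk forecasts require a strictly consistent scoring function. For a single position it is known which risk measures admit one. We answer this question for a system of $d$ firms, by determining all continuous, cash-invariant and positively homogeneous $\R^d$-valued rules that are elicitable on the laws with positive Schwartz densities. In suitable linear coordinates, such a rule consists of Fr\'echet means of asymmetric norms, followed by at most one stage of scalar corrections of the kind that links Expected Shortfall to Value at Risk. We assume neither identifiability nor continuity of the score. The classification yields a multivariate form of the characterisation of expectiles, and shows that the expectation is the only elicitable Euler allocation. For sublinear aggregation functions, combined with a coherent risk measure or with Value at Risk, it decides when efficient cash-invariant allocation rules are elicitable, a question raised by \citet{FHR}.
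\end{abstract}

\section{Introduction}

\subsection{Capital allocation in financial systems}

A supervisor of $d$ firms has to turn the joint law of their losses $X=(X_1,\dots,X_d)$ into a capital requirement for each of them. \citet{FRW} collect all adequate requirements in the set
\begin{equation}\label{eq:R}
R(X)=\{k\in\R^d\mid \rho(\Lambda(X-k))\le0\},
\end{equation}
where $\Lambda$ aggregates the losses and $\rho$ is a scalar risk measure. Prescribing a cheapest element of $R(X)$ gives an \emph{efficient cash-invariant allocation rule} (EAR). Other ways to arrive at a vector $T(X)\in\R^d$ include the Euler principle \citep{Tasche}, multivariate shortfall allocations \citep{Armenti}, and multivariate quantiles and expectiles \citep{Chaudhuri,Maume,Herrmann}.

Two properties recur in this literature:
\begin{equation}\label{eq:axioms}
T(X+k)=T(X)+k\quad(k\in\R^d),\qquad T(cX)=cT(X)\quad(c>0).
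\end{equation}
The first is cash-invariance. The second is positive homogeneity, which makes the rule independent of the currency unit.

\subsection{Elicitability of scalar and vector-valued risk measures}

A functional is \emph{elicitable} if its true value is the unique minimiser of an expected score. This property underlies $M$-estimation, the ranking of forecasts and comparative backtesting \citep{Osband,Gneiting,NoldeZiegel}.

For $d=1$ the picture is complete. Under continuity assumptions, elicitability is equivalent to convexity of the level sets and to identifiability \citep{Steinwart}. The elicitable convex risk measures are essentially the shortfall risk measures, and the coherent ones are the expectiles \citep{Weber,BelliniBignozzi,Ziegel,Delbaen}.

For $d\ge2$, the characterisation of elicitable functionals is a long-standing problem; see \citet{FrongilloKash}. Two constructions are in common use. One is to define $T$ as a minimiser from the outset. The other is to append the minimal expected score to a minimiser, which explains the joint elicitability of Value at Risk (VaR) and Expected Shortfall (ES) \citep{FZ16,FrongilloKash}. Results in the opposite direction concern particular functionals or families. \citet{FisslerHoga} show that VaR paired with CoVaR or with marginal ES is identifiable but not elicitable, and \citet{Koike} carry their analysis over to Euler allocations of ES. \citet{Navas} treats barycentres on the probability simplex. \citet{FZ19} study equivariant scores for functionals already known to be elicitable.

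The starting point of this paper is the work of \citet{FHR}. They prove that the whole set \eqref{eq:R} is elicitable, under regularity conditions, when $\rho$ has an oriented identification function. They leave open whether the vector that the supervisor actually prescribes, the EAR, is elicitable.

\subsection{Contributions and structure of the paper}

We determine all continuous elicitable rules satisfying \eqref{eq:axioms}, in every dimension. They are the \emph{two-stage rules} defined in Section~\ref{sec:notation}. In effect, the two constructions above exhaust the possibilities, and the second cannot be iterated.

Section~\ref{sec:main} contains the main results. Theorem~\ref{thm:id} shows that every continuous, cash-invariant and elicitable rule has an identification function with symmetric positive definite Jacobian. Theorem~\ref{thm:main} is the classification, and it includes an explicit score for each rule.

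Section~\ref{sec:coherent} characterises the elicitable rules whose total capital is coherent (Theorem~\ref{thm:coherent}). In particular, a componentwise subadditive elicitable rule is a multivariate expectile. The same section treats rules with further symmetries, among them Euler allocations.

Section~\ref{sec:EAR} addresses the question of \citet{FHR}. For a coherent $\rho$ and a sublinear $\Lambda$ that is not a function of a single weighted sum, an EAR can be elicitable only if $\rho$ is the expectation. Theorem~\ref{thm:EAR} lists all elicitable cases. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} discusses the scope of the results. The proofs are collected in the Appendix.

\section{Notation and terminology}\label{sec:notation}

\subsection{Allocation rules and scoring functions}

Positive values are losses, so our signs are opposite to those of \citet{FHR}. Random vectors live on an atomless probability space, and $G$ denotes a standard Gaussian vector independent of the other variables in use. We write $t^\pm=\max(\pm t,0)$ and $\one=(1,\dots,1)^\top$.

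Let $\Sw$ be the real Schwartz space on $\R^n$. Let $\M^n$ be the class of laws with a strictly positive density in $\Sw$. We identify such a law with its density and give $\M^n$ the topology of $\Sw$. The class is convex, and it contains the law of $X+\eps G$ whenever $\eps>0$ and $X$ has finite moments of all orders. We write $T(X)=T(F_X)$, where $F_X$ is the law of $X$.

\begin{defn}
\begin{enumerate}[(i)]
\item An \emph{allocation rule} is a continuous map $T\colon\M^d\to\R^d$ satisfying \eqref{eq:axioms}.
\item A map $T\colon\M^n\to\R^d$ is \emph{elicitable} if there is a Borel function $S\colon\R^d\times\R^n\to\R$ such that each $S(k,\cdot)$ is integrable under each $F\in\M^n$, and $\bar S(k,F)=\int S(k,x)F(x)\,dx$ satisfies
\[
\bar S(T(F),F)<\bar S(k,F)\qquad\text{for all }F\in\M^n,\ k\ne T(F).
\]
Such an $S$ is called \emph{strictly consistent}.
\end{enumerate}
\end{defn}

\begin{rem}
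A small class with a strong topology makes these hypotheses weak. Elicitability on any larger class implies elicitability on $\M^d$. Continuity in total variation or in a Wasserstein distance implies our continuity. If $T$ is defined on more laws and $T(X+\eps G)\to T(X)$ as $\eps\downarrow0$, then its values on $\M^d$ determine it at all laws with finite moments of all orders.
\end{rem}

We refer to tempered distributions as \emph{generalised functions}, and write $\pair uf$ for the action of $u$ on $f\in\Sw$. Translates are denoted by $f^a(x)=f(x-a)$, and $\partial_v$ is the derivative in direction $v$. Homogeneity always means positive homogeneity.

\subsection{Two-stage rules}

An \emph{asymmetric norm} is a real-valued sublinear function $N$ with $N(x)>0$ for $x\neq0$; ordinary norms are included. For $p\ge1$, the associated \emph{Fr\'echet mean} and \emph{dispersion} are
\[
m_{N,p}(X)=\argmin_k\E[N(X-k)^p],\qquad \delta_{N,p}(X)=\min_k\E[N(X-k)^p].
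\]
On the real line, $p=1$ gives the quantiles and $p=2$ the expectiles; see \citet{BKMR}.

\begin{defn}\label{def:two}
A map $T\colon\M^d\to\R^d$ is a \emph{two-stage rule} if there are linear coordinates
\[
(x_0,x_1,\dots,x_l,z_1,\dots,z_{l'}),\qquad x_i\in\R^{d_i},\quad z_j\in\R,
\]
on $\R^d$ in which $T(X)=(k_0,k_1,\dots,k_l,t_1,\dots,t_{l'})$ is computed as follows. Here $X_i$ and $Z_j$ denote the corresponding coordinates of $X$, and any of $d_0,l,l'$ may be zero.
\begin{enumerate}[(i)]
\item \emph{First stage.} $k_0=\E[X_0]$ and $k_i=m_{N_i,p_i}(X_i)$, for asymmetric norms $N_i$ and exponents $p_i\ge1$.
\item \emph{Second stage.} $t_j$ solves
\begin{equation}\label{eq:second}
\E[\kappa_j(Z_j-t_j)]+D_j(X)=0,\qquad \kappa_j(z)=a_j(z^+)^{q_j}-b_j(z^-)^{q_j},
\end{equation}
where $q_j\ge1$, $a_j,b_j\ge0$ and
\[
D_j(X)=\sum_{i=1}^lc_{ji}\,\delta_{N_i,p_i}(X_i)+\operatorname{tr}\big(H_j\operatorname{Cov}(X_0)\big).
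\]
The real number $c_{ji}$ vanishes unless $p_i=q_j$, and the symmetric matrix $H_j$ vanishes unless $q_j=2$. If $a_j=0$ we require $D_j>0$ on $\M^d$, and if $b_j=0$ we require $D_j<0$ on $\M^d$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:welldefined}
The minimisers and roots in Definition~\ref{def:two} exist and are unique. Every two-stage rule is an allocation rule.
\end{lem}

\section{Main results}\label{sec:main}

\subsection{Identifiability results}

Osband's principle in the form of \citet{FZ16} presupposes an identification function and a differentiable expected score. For cash-invariant rules, both can be constructed. The following theorem does not use homogeneity, and it allows the observation to have more coordinates than the report. For $n\ge d$ we identify $\R^d$ with $\R^d\times\{0\}\subseteq\R^n$. Put
\[
\Lv=\{F\in\M^n\mid T(F)=0\},\qquad W=\{u\in\Sw'\mid \pair uF=0\text{ for all }F\in\Lv\}.
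\]

\begin{thm}\label{thm:id}
Let $T\colon\M^n\to\R^d$ be continuous and elicitable, with $T(X+k)=T(X)+k$ for all $k\in\R^d$. Then $W$ has dimension $d$. It has a basis $\psi=(\psi_1,\dots,\psi_d)^\top$ for which
\[
\bar\psi(k,f)=\pair{\psi}{f^{-k}},\qquad J(F)=\big(\pair{\partial_j\psi_i}{F}\big)_{i,j\le d}
\]
have the following properties.
\begin{enumerate}[\upshape(i)]
\item For $F\in\M^n$, we have $\bar\psi(k,F)=0$ if and only if $k=T(F)$.
\item $J(F)$ is symmetric and positive definite for every $F\in\Lv$.
\item There is a smooth $h\colon\R^d\to\R^{d\times d}$ with $h(0)=I$ such that $k\mapsto h(k)\bar\psi(k,f)$ is a gradient field for every $f\in\Sw$, and $h(k)J(F)$ is symmetric and positive semidefinite for all $k\in\R^d$ and $F\in\Lv$.
\end{enumerate}
\end{thm}

When $\psi$ is a function, part (i) says that $\psi(x-k)$ is a strict identification function for $T$.

\subsection{Elicitability results}

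For a two-stage rule, put $g_j(x)=\sum_ic_{ji}N_i(x_i)^{p_i}+x_0^\top H_jx_0$, so that $D_j(X)=\E[g_j(X-T(X))]$.

\begin{thm}\label{thm:main}
An allocation rule is elicitable if and only if it is a two-stage rule. In that case, a strictly consistent scoring function is
\begin{equation}\label{eq:score}
S(k,x)=|x_0-k_0|^2+\sum_{i=1}^lN_i(x_i-k_i)^{p_i}-\sum_{j=1}^{l'}\int_0^{t_j}\big\{\kappa_j(z_j-\theta)+g_j(x-k)\big\}\pi(\theta)\,d\theta,
\end{equation}
where $k=(k_0,\dots,k_l,t_1,\dots,t_{l'})$ and $\pi$ is a sufficiently small positive multiple of the standard normal density.
\end{thm}

The last term of \eqref{eq:score} combines the Bayes risk construction of \citet{FZ16} and \citet{FrongilloKash} with the integration of an oriented identification function, as in \citet{Steinwart}, \citet{Ehm} and \citet{FHR}. The substance of the theorem is the converse, and we indicate its proof.

Dilations act on $W$, and the symmetry of $J(F)$ forces this action to be diagonalisable. Hence $\psi$ splits into homogeneous blocks. A derivative of one block in the direction of another has expectation zero on $\Lv$. It therefore lies in $W$ again, with degree lowered by one. The resulting differential equations show that each block is the gradient of a convex function, plus a combination of losses of first-stage blocks. Finally, $h$ must stay positive semidefinite on all of $\R^d$, which forces the second-stage blocks to be one-dimensional.

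\begin{rem}
Let $\alpha\in(0,1)$ be a tail probability and $N(x)=x^+/\alpha-x$. Then $m_{N,1}=\VaR_\alpha$ and $\delta_{N,1}=\ES_\alpha-\E$. Thus
\[
T(X_1,X_2)=\big(\VaR_\alpha(X_1),\ \ES_\alpha(X_1)+\E[X_2-X_1]\big)
\]
is a two-stage rule. Setting $X_2=X_1$ in this formula gives the pair $(\VaR_\alpha,\ES_\alpha)$.
\end{rem}

The classification extends to reports of lower dimension, such as capital requirements for groups of firms.

\begin{prop}\label{prop:groups}
Let $A\in\R^{d\times n}$ have rank $d$. Let $T\colon\M^n\to\R^d$ be continuous, with $T(cX+b)=cT(X)+Ab$ for all $c>0$ and $b\in\R^n$. Then $T$ is elicitable if and only if $T(X)=T'(AX)$ for a two-stage rule $T'$.
\end{prop}

The case $A=\one^\top$ shows that a total capital requirement which is elicitable on its own depends only on the total loss.

\section{Coherent and equivariant allocation rules}\label{sec:coherent}

A cash-invariant rule whose components are all monotone, convex and lower semicontinuous ignores the dependence between the firms \citep{AraratFeinstein}. It is therefore natural to impose coherence on the total cost $r=w^\top T$, where $w\in\R^d$. We call $r$ \emph{subadditive} if $r(X+X')\le r(X)+r(X')$, and \emph{monotone} if $X\le X'$ implies $r(X)\le r(X')$, whenever the laws involved belong to $\M^d$.

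For $F\in\Lv$, the influence function of $r$ is
\[
\ph_F=w^\top J(F)^{-1}\psi .
\]
It does not depend on the basis of $W$, and we identify functions that agree almost everywhere.

\begin{thm}\label{thm:coherent}
Let $T$ be an elicitable allocation rule and $r=w^\top T$.
\begin{enumerate}[\upshape(i)]
\item $r$ is monotone if and only if every $\ph_F$ is non-decreasing. It is subadditive if and only if every $\ph_F$ is convex.
\item If $r$ is subadditive, then every $\ph_F$ is sublinear. Moreover, $T$ has a two-stage representation in which $r$ is a linear function of $k_0$, of the $k_i$ with $p_i=2$, and of the $t_j$ with $q_j=1$.
\item If every component of $T$ is subadditive, then $T=m_{N,2}$ for an asymmetric norm $N$ on $\R^d$.
\end{enumerate}
\end{thm}

So a coherent total with an elicitable allocation is built from multivariate expectiles and from corrections of ES type. For $d=1$, parts (i) and (iii) give the characterisation of expectiles due to \citet{Ziegel} and \citet{BelliniBignozzi}, here on the class $\M^1$.

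\begin{cor}\label{cor:symmetry}
Let $T$ be an elicitable allocation rule and $d\ge2$.
\begin{enumerate}[\upshape(i)]
\item If $T(AX)=AT(X)$ for all orthogonal $A$, then $T(X)=\argmin_k\E|X-k|^p$ for some $p\ge1$.
\item If $T(AX)=AT(X)$ for all invertible $A$ with $\one^\top A=\one^\top$, then $T(X)=\E[X]$.
\item If $T(X)=\nabla_\lambda\,\rho(\lambda^\top X)|_{\lambda=\one}$ is the Euler allocation of a law-invariant risk measure $\rho$, then $T(X)=\E[X]$.
\end{enumerate}
\end{cor}

By part (ii), the mean is the only continuous, elicitable and affine equivariant location functional in dimension $d\ge2$.

\section{Elicitability of efficient cash-invariant allocation rules}\label{sec:EAR}

Let $d\ge2$ and fix prices $w\in(0,\infty)^d$. Throughout this section, $\Lambda\colon\R^d\to\R$ is non-decreasing and sublinear, and takes some negative value. With $R$ as at \eqref{eq:R}, put
\[
EAR_w(X)=\argmin_{k\in R(X)}w^\top k .
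\]
We say that $EAR_w$ \emph{contains} a rule $T$ if $T(F)\in EAR_w(F)$ for all $F\in\M^d$.

By a coherent risk measure we mean a law-invariant, monotone, cash-invariant and sublinear map $\rho\colon L^s\to\R$, for some $s\in[1,\infty)$. Such a map is Lipschitz in $L^s$, because finite monotone convex functionals on $L^s$ are continuous \citep{RS}. The $\tau$-expectile of $V$ is the root $t$ of $\E[u_\tau(V-t)]=0$, where $u_\tau(t)=\tau t^+-(1-\tau)t^-$. Finally, $\VaR_\alpha(V)=\inf\{t\mid\mathbb P(V>t)\le\alpha\}$.

\begin{thm}\label{thm:EAR}
\begin{enumerate}[\upshape(i)]
\item Let $\rho$ be coherent. Then $EAR_w$ contains an elicitable allocation rule if and only if one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $\rho$ is an expectile, and $\Lambda(x)$ depends only on $w^\top x$.
\item $\rho$ is the expectation, and
\begin{equation}\label{eq:Lambda}
\Lambda(x)=a(w^\top x)^+-b(w^\top x)^-+N(Px).
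\end{equation}
Here $a\ge b>0$, $N$ is an asymmetric norm on $\R^m$ with $m\ge1$, and $x\mapsto(w^\top x,Px)$ is a linear map onto $\R^{1+m}$.
\end{enumerate}
\item Let $\rho=\VaR_\alpha$ with $\alpha\in(0,1)$. Then $EAR_w$ contains an elicitable allocation rule if and only if $\Lambda(x)$ depends only on $w^\top x$.
\end{enumerate}
\end{thm}

When the efficient allocation is unique, part (i) involves no continuity hypothesis at all.

\begin{lem}\label{lem:EARcont}
If $\rho$ is coherent and $EAR_w(F)$ is a singleton for every $F\in\M^d$, then $EAR_w$ is an allocation rule.
\end{lem}

\section{Examples}\label{sec:examples}

\subsection{A coherent and elicitable rule for a network}

Attach a weight $\gamma_U\ge0$ to each non-empty group $U\subseteq\{1,\dots,d\}$ of firms, and let $\one_U$ be its indicator vector. Put
\[
N(x)^2=|x|^2+\sum_U\gamma_U\big((\one_U^\top x)^+\big)^2,\qquad T=m_{N,2}.
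\]
Suppose that $\sum_{U\ni i,\,|U|\ge2}|U|\gamma_U<1$ for every firm $i$. We claim that the total $\one^\top T$ is monotone and subadditive.

Take $\psi(x)=x+\sum_U\gamma_U(\one_U^\top x)^+\one_U$. Then $J(F)=\Delta+M$, where $\Delta$ is diagonal with entries at least one, and $M$ has non-negative entries and row sums below one. The map $a\mapsto\Delta^{-1}(\one-Ma)$ is a contraction from $[0,1]^d$ into $(0,1]^d$, and its fixed point is $a=J(F)^{-1}\one$. Hence
\[
\ph_F(x)=a^\top x+\sum_U\gamma_U(a^\top\one_U)(\one_U^\top x)^+
\]
is convex and non-decreasing, and Theorem~\ref{thm:coherent}(i) gives the claim. The formula also shows that the total responds to the joint loss of every group with $\gamma_U>0$. Coherence of the total, elicitability and sensitivity to dependence are thus compatible.

\subsection{Two aggregation functions}

The simulation study of \citet{FHR} uses, in our signs,
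\[
\Lambda(x)=\sum_{i=1}^d\big(\beta x_i^+-(1-\beta)x_i^-\big)
\]
with $\beta=0.75$. In every elicitable case of Theorem~\ref{thm:EAR}, some $\partial_v\Lambda$ with $v\ne0$ is a function of $w^\top x$. For $\beta\in(1/2,1)$, however, $\partial_v\Lambda$ jumps across $\{x_i=0\}$ whenever $v_i\neq0$. So $EAR_w$ contains no elicitable allocation rule, whatever the prices, if $\rho$ is coherent or a VaR. This includes expectiles and VaR, for which \citet{FHR} construct scores for the whole set $R$.

In contrast, let $\Lambda(x)=\max_ix_i$ and $\rho=\E$, and normalise $w^\top\one=1$. The function $\max_ix_i-w^\top x$ is an asymmetric norm of $Px=(x_i-x_d)_{i<d}$. Thus \eqref{eq:Lambda} holds with $a=b=1$ and $m=d-1$, and $EAR_w$ is single-valued and elicitable for every $w$.

\section{Discussion}\label{sec:discussion}

\textbf{Backtesting.} Forecasts of a two-stage rule can be compared by their average scores \eqref{eq:score}. For any other allocation rule, no real-valued score of the allocation alone is strictly consistent. One must then enlarge the report, for instance to the set-valued forecasts of \citet{FHR}, or change the notion of a score, as \citet{FisslerHoga} do.

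\medskip\noindent
\textbf{Scope.} Theorem~\ref{thm:id} holds without homogeneity, but the classification does not cover non-homogeneous rules, such as those induced by clearing models with fixed liabilities. Nor does it cover reports with auxiliary components beyond the $d$ capital requirements. Theorem~\ref{thm:EAR} concerns point forecasts of an efficient allocation. It makes no claim about forecasts of the entire set $EAR_w(F)$ when that set is not a singleton.

\appendix
\section{Appendix}

Besides standard theorems of analysis and topology, we use three facts about distributions on Euclidean space. A vector field with symmetric derivative is a gradient. A distribution with locally bounded gradient is a locally Lipschitz function. A distribution with positive semidefinite Hessian is a convex function \citep{Dudley}.

\subsection{Proof for Section \ref{sec:notation}}

\begin{proof}[Proof of Lemma \ref{lem:welldefined}]
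The function $k\mapsto\E[N(X-k)^p]$ is finite, convex and coercive. Suppose it is affine on a segment $[k-v,k+v]$ with $v\ne0$. Since the density is positive,
\[
N(x-k-v)^p+N(x-k+v)^p=2N(x-k)^p
\]
for almost all $x$, and hence for all $x$. This fails at $x=k$. So the minimiser is unique.

The function $t\mapsto\E[\kappa_j(Z_j-t)]$ is continuous and strictly decreasing. Its range is $\R$ if $a_jb_j>0$, it is $(-\infty,0)$ if $a_j=0$, and it is $(0,\infty)$ if $b_j=0$. So \eqref{eq:second} has exactly one root.

If $F_\nu\to F$ in $\M^d$, all these functions converge pointwise. Convexity and monotonicity then give convergence of the minimisers, minima and roots. Finally, \eqref{eq:axioms} holds because $D_j$ is translation invariant and homogeneous of degree $q_j$.
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:id}]
Let $S$ be strictly consistent. The level sets of $T$ are convex, because $\bar S$ is affine in $F$. By cash-invariance, $\Lv$ is non-empty and $T(F^a)=a$ for $F\in\Lv$.

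\medskip\noindent\emph{Step 1: the expected score is locally bounded.}
Given $f\in\Sw$, mollify $x\mapsto e^{-|x|^2}+\sup_{|y-x|\le1}|f(y)|$ with a kernel supported in the unit ball. The result is a positive Schwartz function dominating $|f|$. Hence $\M^n$ spans $\Sw$, and $\bar S(k,f)$ is defined for all $f\in\Sw$. Truncating $S(k,\cdot)$ and applying the Banach--Steinhaus theorem shows that $\bar S(k,\cdot)\in\Sw'$.

Fix $F\in\M^n$, $F_*\in\Lv$ and $c>0$. Let $K\subset\R^d$ be the closed ball of radius $c+1$ about $0$. For $\nu\ge2$, choose a finite continuous partition of unity $(\chi_i)$ on $K$, with $\chi_i$ supported within distance $1/\nu$ of a point $a_i\in K$. Put
\[
\Gamma_\nu(a)=\nu^{-1}F+(1-\nu^{-1})\sum_i\chi_i(a)F_*^{a_i}.
\]
If $b_\nu\to a$ in $K$, then $\Gamma_\nu(b_\nu)\to F_*^a$. Thus $T(\Gamma_\nu(a))\to a$ uniformly on $K$. Fix $\nu$ such that the error is at most one.

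For $|k|\le c$, Brouwer's theorem applied to $a\mapsto k+a-T(\Gamma_\nu(a))$ gives $a\in K$ with $T(\Gamma_\nu(a))=k$. Consistency at $\Gamma_\nu(a)$ and at each $F_*^{a_i}$ yields
\[
\nu^{-1}\bar S(k,F)\le\bar S(0,\Gamma_\nu(a))-(1-\nu^{-1})\min_i\bar S(a_i,F_*^{a_i}).
\]
The right-hand side is bounded in $a$, since $\Gamma_\nu(a)$ lies in the convex hull of finitely many laws. Also $\bar S(k,F)\ge\bar S(T(F),F)$. So $\{\bar S(k,\cdot)\mid|k|\le c\}$ is pointwise bounded on $\Sw$, and therefore equicontinuous.

\medskip\noindent\emph{Step 2: smoothing.}
Let $\phi\in C_c^\infty(\R^d)$ be a probability density, and put
\[
\sigma(k,f)=\int\bar S(k+a,f^a)\phi(a)\,da=\int\bar S\big(b,\phi(b-k)f^{b-k}\big)\,db .
\]
The integrands are measurable by Fubini's theorem. The map $a\mapsto\phi(a)f^a$ is smooth into $\Sw$ and has compact support. By Step~1 we may differentiate the second integral in $k$ arbitrarily often, and each derivative is a generalised function of $f$. Since $T(F^a)=T(F)+a$, the first integral shows that $T(F)$ is the unique minimiser of $\sigma(\cdot,F)$.

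\medskip\noindent\emph{Step 3: $\dim W\le d$.}
For $F\in\Lv$, let $\Sw_F$ be the space of $f\in\Sw$ with $\int f=0$ and $f/F$ bounded. Let $\mathcal D_F$ consist of those $f\in\Sw_F$ for which $F\pm\eps f\in\Lv$ for some $\eps>0$. It is a subspace, as $\Lv$ is convex.

Consider a small sphere about $0$ in any $(d+1)$-dimensional subspace of $\Sw_F$. By the Borsuk--Ulam theorem, it contains an $f$ with $T(F+f)=T(F-f)$. Level sets are convex, so this common value is $T(F)=0$, and $f\in\mathcal D_F$. Hence $\mathcal D_F$ has codimension at most $d$ in $\Sw_F$.

Every $u\in W$ annihilates $\mathcal D_F$. If $u$ annihilates all of $\Sw_F$, it annihilates the test functions of integral zero. It is then constant, and zero because $\pair uF=0$. Therefore $d':=\dim W\le d$.

\medskip\noindent\emph{Step 4: Osband's principle.}
Let $\psi$ be a basis of $W$, so that $J(F)$ is a $d'\times d$ matrix for now. By the first-order condition, the components of $f\mapsto(\nabla\sigma)(k,f^k)$ belong to $W$, where $\nabla$ acts on the first argument. Thus $d'\ge1$ and
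\[
\nabla\sigma(k,f)=-h(k)\bar\psi(k,f)
\]
for a $d\times d'$ matrix $h(k)$. Near any given $k$ we can solve for $h$, using $d'$ functions $f$ for which the vectors $\bar\psi(k,f)$ are independent. So $h$ is smooth. For $F\in\Lv$, the Hessian of $\sigma(\cdot,F^k)$ at its minimiser $k$ is $h(k)J(F)$. This matrix is therefore symmetric and positive semidefinite.

We next find $F_0\in\Lv$ with $J(F_0)$ of rank $d'$. Take $F\in\Lv$ and test functions $f_1,\dots,f_{d'}$ of integral zero with $\pair{\psi_i}{f_j}=\delta_{ij}$. For small $\theta\in\R^{d'}$, put $F_\theta=F+\sum_j\theta_jf_j$. Near $k=0$ we can write
\[
\bar\psi(k,F_\theta)=A(k)\big(\theta-\Theta(k)\big)
\]
with smooth maps $A$ and $\Theta$, and with $A(k)$ invertible. By Sard's theorem, $\Theta$ has arbitrarily small regular values $\theta$. For such a value, $k=T(F_\theta)$ is close to $0$ and satisfies $\Theta(k)=\theta$. Let $F_0$ be the translate of $F_\theta$ by $-k$. It lies in $\Lv$, and $J(F_0)=A(k)D\Theta(k)$ has rank $d'$.

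Suppose that $h(k)J(F_0)v=0$ for all $k$. By symmetry, $J(F_0)^\top h(k)^\top v=0$, so $h(k)^\top v=0$ for all $k$. Then $\sigma$ is constant in direction $v$, which forces $v=0$. Consequently, there are finitely many points $k_i$ such that $\sum_ih(k_i)J(F_0)$ is positive definite. In particular $d'=d$, and $\bar h=\sum_ih(k_i)$ is invertible.

Replace $\sigma(k,f)$ by $\sum_i\sigma(k+k_i,f^{k_i})$, the basis $\psi$ by $\bar h\psi$, and $h(k)$ by $\sum_ih(k+k_i)\bar h^{-1}$. Then (iii) holds. Moreover, $J(F)$ is symmetric and positive semidefinite on $\Lv$, and $J(F_0)$ is positive definite.

\medskip\noindent\emph{Step 5: proof of (ii) and (i).}
Counting codimensions in Step~3 now gives $\mathcal D_F=\{f\in\Sw_F\mid\pair\psi f=0\}$ for every $F\in\Lv$. Suppose $v^\top J(F)v=0$. The generalised function $\mu=\partial_v(v^\top\psi)$ is non-negative on $\Lv$ and vanishes at $F$, so it annihilates $\mathcal D_F$. It is therefore a linear combination of $1,\psi_1,\dots,\psi_d$, in which the coefficient of $1$ is $\pair\mu F=0$. Hence $v^\top J(F_0)v=\pair\mu{F_0}=0$, and $v=0$. This proves (ii).

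By construction, $\bar\psi(T(F),F)=0$. For the converse, let $\pair\psi{F_1}=0$ and put $F_t=(1-t)F_0+tF_1$. The set of $t\in[0,1]$ with $F_t\in\Lv$ is closed and contains $0$. Near any of its points, (ii) and the implicit function theorem show that $k=0$ is the only small zero of $\bar\psi(\cdot,F_t)$. Since $T(F_t)$ is such a zero, the set is also open. So $F_1\in\Lv$, and (i) follows by translation.
\end{proof}

We record a consequence of the positivity of the densities:
\begin{equation}\label{eq:pos}
\text{the only non-negative element of $W$ is zero.}
\end{equation}
Indeed, let $0\le u\in W$ and $F\in\Lv$, and let $f\ge0$ be a test function. Then $F-\eps f\ge0$ for small $\eps>0$, so $0\le\eps\pair uf\le\pair uF=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Put $\Pi(t)=\int_0^t\pi$ and fix $t_1,\dots,t_{l'}$. The part of the expected score that depends on $k_0,\dots,k_l$ is the expectation of
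\[
(X_0-k_0)^\top\Big(I-\sum_j\Pi(t_j)H_j\Big)(X_0-k_0)+\sum_i\Big(1-\sum_j\Pi(t_j)c_{ji}\Big)N_i(X_i-k_i)^{p_i}.
\]
If $\int\pi$ is small, the matrix is positive definite and the coefficients are positive, whatever the $t_j$. The unique minimiser is then the first stage of $T(X)$. At this minimiser, the derivative of the expected score in $t_j$ is
\[
-\pi(t_j)\big(\E[\kappa_j(Z_j-t_j)]+D_j(X)\big).
\]
It is negative to the left of the root of \eqref{eq:second} and positive to the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Take $\psi$, $J$ and $h$ from Theorem~\ref{thm:id}, and fix $F_0\in\Lv$. A linear substitution $x=Ax'$ replaces them by $A^\top\psi(A\,\cdot)$, $A^\top JA$ and $A^\top h(A\,\cdot)A^{-\top}$, and preserves (i)--(iii). We may thus assume that $J(F_0)=I$. Let
\[
\Cm=\{M\in\R^{d\times d}\mid MJ(F)\text{ is symmetric for all }F\in\Lv\}.
\]
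Its elements are exactly the symmetric matrices that commute with every $J(F)$.

\medskip\noindent\emph{Step 1: degrees.}
By homogeneity, $W$ is invariant under dilations. They act on it as a continuous one-parameter group, so $\psi(cx)=c^B\psi(x)$ for some matrix $B$. Differentiation gives
\begin{equation}\label{eq:scale}
J(F_{cX})=c^{B-I}J(F_X),\qquad F_X\in\Lv .
\end{equation}
Hence $B\in\Cm$. Taking $F_X=F_0$ shows that every element of $\Cm$ commutes with $B$.

For $q\in\R$, let $E_{(q)}=\ker(B-qI)$, and let $x_{(q)}$ be the orthogonal projection of $x$ onto it. The elements of $W$ that are homogeneous of degree $q$ are the $e^\top\psi$ with $e\in E_{(q)}$. Since $\pair{\partial_e(e^\top\psi)}{F_0}=|e|^2$, we obtain that
\begin{equation}\label{eq:vanish}
\text{an element of $W$ of degree $q$ that does not depend on $x_{(q)}$ is zero.}
\end{equation}

Split each $E_{(q)}$ orthogonally into minimal subspaces invariant under all $J(F)$. We call these subspaces \emph{blocks} and denote them by $E_i$, with degrees $q_i$. From now on, $x_i$ and $\psi_i$ are the components of $x$ and $\psi$ in $E_i$.

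\medskip\noindent\emph{Step 2: separation of variables.}
Let $e\in E_i$ and $v\perp E_i$. Then $\pair{\partial_v(e^\top\psi)}F=e^\top J(F)v=0$ on $\Lv$. So this derivative lies in $W$, and it has degree $q_i-1$. Hence
\[
\partial_v(e^\top\psi)=(C_ev)^\top\psi,\qquad v\perp E_i,
\]
for a linear map $C_e$ with values in $E_{(q_i-1)}$. Extend $C_e$ by zero on $E_i$.

For $v,v'\perp E_i$, the expression $(C_ev)^\top J(F)v'=\pair{\partial_{v'}\partial_v(e^\top\psi)}F$ is symmetric in $v$ and $v'$. The left-hand side vanishes if $v$ or $v'$ lies in $E_i$. Thus $C_e^\top\in\Cm$. In particular, $C_e$ is symmetric and vanishes on $E_{(q_i-1)}^\perp$.

It follows that $\psi_i$ depends only on $x_i$ and $x_{(q_i-1)}$. Applied to the blocks of degree $q_i-1$, this shows that $C_e\psi$ does not depend on $x_i$. So the mixed derivatives of $\psi_i$ vanish, and $\psi_i$ is the sum of a distribution in $x_i$ and a distribution in $x_{(q_i-1)}$.

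For $e,e'\in E_i$, the difference $\partial_{e'}(e^\top\psi)-\partial_e(e'^\top\psi)$ lies in $W$ by the symmetry of $J$. It has degree $q_i-1$ and depends only on $x_i$, so it is zero by \eqref{eq:vanish}. Altogether,
\begin{equation}\label{eq:split}
\psi_i(x)=\nabla\ell_i(x_i)+g_i(x_{(q_i-1)}),\qquad \nabla(e^\top g_i)=C_e\psi\quad(e\in E_i),
\end{equation}
for distributions $\ell_i$ and $g_i$. We take $g_i=0$ if $E_{(q_i-1)}=\{0\}$.

\medskip\noindent\emph{Step 3: convexity and regularity.}
Let $e\in E_i$ and $\mu=\partial_e^2\ell_i=\partial_e(e^\top\psi)$. By Theorem~\ref{thm:id}(i) and (ii), the convex set
\[
\big\{(\pair\psi F,\pair\mu F+t)\mid F\in\M^d,\ t>0\big\}\subseteq\R^{d+1}
\]
does not contain the origin. Separation gives $(\alpha,\beta)\ne0$ with $\beta\ge0$ and $\alpha^\top\psi+\beta\mu\ge0$. By \eqref{eq:pos}, $\beta>0$. Thus $\mu+\sum_qu_q\ge0$, where $u_q\in W$ has degree $q$. Dilating this inequality gives
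\[
\mu+\sum_qc^{\,q-q_i+1}u_q\ge0\qquad\text{for all }c>0 .
\]
If the largest $q$ with $u_q\neq0$ exceeded $q_i-1$, rescaling and letting $c\to\infty$ would give $u_q\ge0$, contrary to \eqref{eq:pos}. Letting $c\to0$ excludes degrees below $q_i-1$ in the same way. So $\mu+u_{q_i-1}\ge0$.

Here $\mu$ depends only on $x_i$, while $u_{q_i-1}$ does not depend on $x_i$. Integrate out the remaining variables against the marginal of $F_0$ on $E_i^\perp$. This removes $u_{q_i-1}$ and leaves $\mu\ge0$. Hence $\ell_i$ is a convex function, and $\nabla\ell_i$ is locally bounded.

By induction over increasing degrees, \eqref{eq:split} shows that $g_i$ is locally Lipschitz and $\psi_i$ is locally bounded. Since $\psi_i\ne0$ is homogeneous, $q_i\ge0$. After adding an affine function to $\ell_i$, we may assume that $g_i(0)=0$ and $\ell_i(0)=0$. Then \eqref{eq:split} shows that $g_i$ is homogeneous of degree $q_i$, and $\ell_i$ of degree $q_i+1$.

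Write $\ell=\sum_i\ell_i$ and $g=\sum_ig_i$, so that $\psi=\nabla\ell+g$. Extend $e\mapsto C_e$ linearly to $\R^d$, so that $\nabla(e^\top g)=C_e\psi$ for all $e$.

\medskip\noindent\emph{Step 4: the form of $g$.}
Call a block \emph{quadratic} if it is one-dimensional and $\ell_i=|x_i|^2/2$. Let $Q\subseteq E_{(1)}$ be the sum of the quadratic blocks. Every $J(F)$ is the identity on $Q$. So any orthogonal splitting of $Q$ into lines may serve as its blocks, without changing $\ell$ or $g$. We claim that
\begin{equation}\label{eq:schur}
\text{each $M\in\Cm$ preserves $Q$ and acts as a scalar on every non-quadratic block.}
\end{equation}
The diagonal blocks $M_{ii}$ are scalar by the argument of Schur's lemma: their eigenspaces are invariant under all $J(F)$. For $i\ne j$, we have $M_{ij}=0$ unless $q_i=q_j$. In the latter case, the entries of
\[
M_{ij}\nabla^2\ell_j(x_j)-\nabla^2\ell_i(x_i)M_{ij}
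\]
lie in $W$, since $M$ commutes with every $J(F)$. They vanish by \eqref{eq:vanish}. The two terms depend on different variables, so both are constant. Integration against $F_0$ gives $\nabla^2\ell_i\,M_{ij}=M_{ij}$. If $y\neq0$ lies in the range of $M_{ij}$, then $J(F)y=y$ for all $F\in\Lv$. By minimality $E_i=\R y$, and $E_i$ is quadratic. As $M$ is symmetric, this proves \eqref{eq:schur}.

Let $\mathcal V$ be the span of the quadratic forms on $Q$ and of the $\ell_i$ of the non-quadratic blocks. By \eqref{eq:schur}, $M\nabla\ell$ is the gradient of an element of $\mathcal V$ for each $M\in\Cm$.

Now let $e\in E_i$. In the identity $\nabla(e^\top g)=C_e\nabla\ell+C_eg$, the first two terms depend only on $x_{(q_i-1)}$, and the last only on $x_{(q_i-2)}$. So the last term is constant, and $g(0)=0$ gives
\begin{equation}\label{eq:twostage}
C_eg=0,\qquad\nabla(e^\top g)=C_e\nabla\ell .
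\end{equation}
Let $E_0\subseteq Q$ be the sum of the spaces $C_eQ$ over all $e\in\R^d$. Choose the quadratic blocks so that $E_0$ is a sum of blocks. By \eqref{eq:twostage}, $g$ has no component in $E_0$, and for $e\in E_i$,
\begin{equation}\label{eq:g}
e^\top g(x)=\sum_j\gamma_j\ell_j(x_j)+\tfrac12x_0^\top C_ex_0 .
\end{equation}
Here $x_0$ is the component in $E_0$, and $\gamma_j$ is the scalar by which $C_e$ acts on the non-quadratic block $E_j$. If $\gamma_j\neq0$, then $q_j+1=q_i$, and $g_j=0$ by \eqref{eq:twostage}. The last term of \eqref{eq:g} vanishes unless $q_i=2$.

\medskip\noindent\emph{Step 5: $g_i=0$ whenever $\dim E_i\ge2$.}
The matrices $h(k)=h(k)J(F_0)$ are positive semidefinite and belong to $\Cm$. By \eqref{eq:schur}, $h(k)$ acts on $E_i$ as a scalar $\eta(k)$. We use the symmetry of the derivative of the gradient field $h\bar\psi$. For $e,e'\in E_i$, together with \eqref{eq:split}, it gives
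\[
(\partial_{e'}\eta)\,e^\top\bar\psi=(\partial_e\eta)\,e'^\top\bar\psi .
\]
As $f$ varies, $\bar\psi(k,f)$ ranges over $\R^d$. Choosing $e$ and $e'$ independent yields $\partial_e\eta=0$. Hence $\eta(k)=\eta(0)=1$ for $k\in E_i$.

Next let $e\in E_i$ and $v\in E_{(q_i-1)}$. Then $h(k)v\in E_{(q_i-1)}$, and the corresponding components of $\psi$ do not depend on $x_i$. The same symmetry now reads
\[
\big((\partial_eh)v\big)^\top\bar\psi=(\partial_v\eta)\,e^\top\bar\psi-\eta\,(C_ev)^\top\bar\psi .
\]
Choosing $f$ with $\bar\psi(k,f)=v$ gives $\partial_e(v^\top hv)=-\eta\,v^\top C_ev$. Therefore
\[
0\le v^\top h(te)v=|v|^2-t\,v^\top C_ev\qquad\text{for all }t\in\R .
\]
So $v^\top C_ev=0$ for all such $v$. This means $C_e=0$, and thus $g_i=0$.

\medskip\noindent\emph{Step 6: conclusion.}
By Theorem~\ref{thm:id}(i), $\E[\psi(X-T(X))]=0$. The component of this equation in $E_0$ says that $k_0=\E[X_0]$.

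Let $E_i$ be a block with $g_i=0$. If $\ell_i(v)\le0$ for some $v\in E_i$, then $\ell_i$ is bounded above on the ray through $v$. Convexity gives $v^\top\psi=\partial_v\ell_i\le0$, and \eqref{eq:pos} forces $v=0$. So $\ell_i$ is positive off the origin, convex, and homogeneous of degree $p_i=q_i+1\ge1$. Hence $\ell_i=N_i^{p_i}$ for an asymmetric norm $N_i$. The equation for this block is the first-order condition for $k_i=m_{N_i,p_i}(X_i)$.

Finally, let $E_j$ be a block with $g_j\neq0$. It is one-dimensional by Step~5, and $q_j\ge1$ because $q_j-1$ is a degree. The function $\kappa_j=\ell_j'$ is non-decreasing, non-zero and homogeneous of degree $q_j$, so it has the form in \eqref{eq:second}. By \eqref{eq:g}, $D_j(X)=\E[g_j(X-T(X))]$ has the form required in Definition~\ref{def:two}. The equation for this block is \eqref{eq:second}. It has a solution for every $F\in\M^d$, which gives the sign conditions on $D_j$.
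\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:groups}]
If $S'$ is strictly consistent for $T'$, then $S'(k,Ax)$ is strictly consistent for $T$.

Conversely, let $T$ be elicitable. Choose coordinates in which $A$ is the projection of $\R^d\times\R^{n-d}$ onto $\R^d$. Apply Theorem~\ref{thm:id} and normalise $J(F_0)=I$. Equation \eqref{eq:scale} again yields a symmetric matrix $B$ and its eigenspaces $E_{(q)}$.

For $y\in\ker A$, translation by $ty$ preserves $\Lv$ and hence $W$. So $\psi(\cdot+ty)=e^{tU}\psi$ for some matrix $U$. As $J(F_0^{ty})=e^{tU}$ is symmetric, so is $U$. Since $\partial_y$ lowers degrees by one, $U$ maps $E_{(q)}$ into $E_{(q-1)}$ and is nilpotent. Thus $U=0$.

By Theorem~\ref{thm:id}(i), $T(X)=T'(AX)$ with $T'(X')=T(X',G)$. This $T'$ is an allocation rule. It is elicited by $\E[S(k,(x',G))]$, set to zero where the integral does not converge absolutely. Theorem~\ref{thm:main} completes the proof.
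\end{proof}

\subsection{Proofs for Section \ref{sec:coherent}}

We keep the notation of the proof of Theorem~\ref{thm:main}. If only one degree $q$ occurs, then $g=0$, and Step~6 shows that $T=m_{N,q+1}$ with $N^{q+1}=\ell$.

Let $F\in\Lv$, and let $f$ be a test function of integral zero. The implicit function theorem and the definition of $J$ give
\begin{equation}\label{eq:influence}
\frac{d}{d\eps}r(F+\eps f)\Big|_{\eps=0}=\pair{\ph_F}f,\qquad\pair{\nabla\ph_F}F=w .
\end{equation}
We shall also use the following coupling. Let $X\sim F$, let $f\ge0$ be a test function, and let $\eps>0$ be small. Shifting $X$ by $v$ with conditional probability $\eps f(X)/F(X)$ produces a vector with law $F+\eps(f^v-f)$.

\begin{proof}[Proof of Theorem \ref{thm:coherent}]
(i) Let $r$ be monotone. The coupling and \eqref{eq:influence} give $\pair{\ph_F}{f^v-f}\ge0$ for $f\ge0$ and $v\ge0$. So $\ph_F$ is non-decreasing.

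Let $r$ be subadditive. Given $X\sim F$, let $Z$ equal $v$ or $-v$, each with conditional probability $\eps f(X)/F(X)$, and let $Z=0$ otherwise. Both $X+Z$ and $X-Z$ have law $F+\eps(f^v+f^{-v}-2f)$, and their sum is $2X$. Hence $r(X+Z)\ge r(X)$, and $\pair{\ph_F}{f^v+f^{-v}-2f}\ge0$. So $\ph_F$ is convex.

For the converses, let $X$ and $X'=X+Z$ have laws in $\M^d$, and fix $\eps>0$. Put
\[
k(t)=T(X+tZ+\eps G),\qquad Y_t=X+tZ-k(t),
\]
and let $F_t\in\Lv$ be the law of $Y_t+\eps G$. The function $\psi_\eps(x)=\E[\psi(x+\eps G)]$ is smooth, with derivatives of polynomial growth. Since $\E[\psi_\eps(Y_t)]=0$, the implicit function theorem shows that $k(t)$ is smooth. Differentiate this equation twice and multiply by $w^\top J(F_t)^{-1}$. With $\chi_t(x)=\E[\ph_{F_t}(x+\eps G)]$, we obtain
\[
w^\top\dot k=\E\big[\nabla\chi_t(Y_t)^\top Z\big],\qquad
w^\top\ddot k=\E\big[(Z-\dot k)^\top\nabla^2\chi_t(Y_t)(Z-\dot k)\big].
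\]
If all $\ph_F$ are non-decreasing and $Z\ge0$, then $w^\top k(t)$ is non-decreasing. If all $\ph_F$ are convex, then $w^\top k(t)$ is convex. Compare the values at $t=0,\frac12,1$ and let $\eps\downarrow0$. Continuity and homogeneity of $T$ give monotonicity and subadditivity, respectively.

(ii) By (i), $\ph_F$ is convex and hence continuous. Its component of degree zero is $\lim_{c\downarrow0}\ph_F(c\,\cdot)=\ph_F(0)$. A constant in $W$ is zero, so $\ph_F(0)=0$. By convexity, $\ph_F(cx)-c\,\ph_F(x)\ge0$ for $c>1$. This function lies in $W$ and vanishes by \eqref{eq:pos}. So $\ph_F$ has degree one.

Express the linear form $w^\top x$ in the coordinates with $J(F_0)=I$. Then $\ph_{F_0}=w^\top\psi$, so $w\in E_{(1)}$. This is the second assertion.

(iii) By (ii), $E_{(1)}$ contains $d$ independent vectors. So only the degree one occurs, and $T=m_{N,2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symmetry}]
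Suppose that $T$ commutes with an invertible $A$. Then $A$ preserves $\Lv$, and $u\mapsto u\circ A$ preserves $W$ and degrees. The space $E_{(q)}$ consists of those $v$ with $\pair{\partial_vu}F=0$ for all $F\in\Lv$ and all homogeneous $u\in W$ of degree other than $q$. Hence $AE_{(q)}=E_{(q)}$.

The group in (i) has no non-trivial invariant subspace, and the group in (ii) has only $\{x\mid\one^\top x=0\}$. As $\R^d$ is the direct sum of the $E_{(q)}$, only one degree occurs in either case. So $\psi=\nabla\ell$ with $\ell=N^p$, and $T=m_{N,p}$.

(i) The point $T(X)$ minimises $\E[N(A(X-k))^p]$ for every orthogonal $A$. Average over $A$ with respect to Haar measure.

(ii) Let $\xi$ be the linear form $\one^\top x$, written in the coordinates with $J(F_0)=I$. For $A$ in the group, the components of $\nabla(\ell\circ A)$ lie in $W$, so $\nabla(\ell\circ A)=M\nabla\ell$. The symmetry of Hessians gives $M\in\Cm$. Therefore $\ell\circ A\in\mathcal V$.

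If $\xi(y)=1$, the map $x\mapsto\xi(x)y$ is a limit of elements of the group. Hence $x\mapsto\ell(\xi(x)y)$ belongs to the finite-dimensional space $\mathcal V$. It is non-negative, with zero set $\ker\xi$. The zero set of a non-negative element of $\mathcal V$ is a sum of non-quadratic blocks and a subspace of $Q$. After rechoosing the quadratic blocks, we may therefore assume that $(\ker\xi)^\perp=\R y_0$ is a block, with $\xi(y_0)=1$.

Let $v\ne0$ lie in any other block $E_i$, and take $Ax=x+\xi(x)v$. Then
\[
\partial_{y_0}\partial_v(\ell\circ A)=(\partial_v^2\ell_i)(x_i+\xi(x)v)\ne0 .
\]
For an element of $\mathcal V$, this is possible only if both blocks are quadratic. So $Q=\R^d$, $\psi(x)=x$ and $T(X)=\E[X]$.

(iii) If $A^\top\one=\one$, the chain rule gives $T(AX)=AT(X)$. Now apply (ii).
\end{proof}

\subsection{Proofs for Section \ref{sec:EAR}}

\begin{proof}[Proof of Theorem \ref{thm:EAR}]
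Being sublinear and somewhere negative, $\Lambda$ takes both signs and has no local minimum. If it depends only on $w^\top x$, then $\Lambda(x)=a(w^\top x)^+-b(w^\top x)^-$ with $a\ge b>0$.

\medskip\noindent\emph{Sufficiency.}
In cases (a) and (b), the condition $k\in R(X)$ takes the form
\[
\E[\kappa(w^\top X-w^\top k)]+\E[N(PX-Pk)]\le0,
\]
where $\kappa(t)=a't^+-b't^-$ with $a',b'>0$. The second term is absent in case (a). The cheapest $k$ are those for which $Pk=m_{N,1}(PX)$ and equality holds. Complete $(Px,w^\top x)$ to linear coordinates, and use the mean in the additional ones. This gives a two-stage rule contained in $EAR_w$. In (ii), the efficient $k$ are those with $w^\top k=\VaR_\alpha(w^\top X)$, and we complete the rule in the same way.

\medskip\noindent\emph{Necessity in (i).}
Let $T$ be an elicitable allocation rule contained in $EAR_w$, and put $r=w^\top T$. Since $R(X)+R(X')\subseteq R(X+X')$, the total $r$ is subadditive. By Theorem~\ref{thm:coherent}(ii), each $\ph_F$ is sublinear.

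Let $X\sim F\in\Lv$ and $\Lambda(x')<\Lambda(x)$. Apply the coupling with $v=x'-x$ and $f$ supported close to $x$. It does not increase $\Lambda(X)$. So $0$ remains an adequate allocation, and $r$ does not increase. By \eqref{eq:influence}, $\pair{\ph_F}{f^v-f}\le0$, and shrinking the support gives $\ph_F(x')\le\ph_F(x)$. Since $\Lambda$ has no local minimum, this extends by continuity to $\Lambda(x')=\Lambda(x)$.

Thus $\ph_F$ is a non-decreasing function of $\Lambda$. By homogeneity, $\ph_F=\alpha_F\Lambda^+-\beta_F\Lambda^-$. It is non-zero by \eqref{eq:influence}, so \eqref{eq:pos} gives $\alpha_F,\beta_F>0$. All $\ph_F$ are proportional, since otherwise $\Lambda^+$ would lie in $W$. Hence there is $\tau\in(0,1)$ such that every $\ph_F$ is a positive multiple of
\[
u=u_\tau\circ\Lambda\in W .
\]
The second identity in \eqref{eq:influence} then shows that
\begin{equation}\label{eq:tangent}
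\partial_vu\in W\qquad\text{whenever }w^\top v=0 .
\end{equation}

Pass to the coordinates with $J(F_0)=I$, in which $w\in E_{(1)}$. As $u$ has degree one, \eqref{eq:split} and \eqref{eq:g} give
\[
u(x)=\tilde u(x_{(1)})+\sum_{i:\,q_i=0}\gamma_iN_i(x_i).
\]
Convexity of $u$ implies $\gamma_i\ge0$. For $v\in E_{(1)}$ with $w^\top v=0$, the derivative $\partial_vu$ has degree zero and does not depend on $x_{(0)}$. It vanishes by \eqref{eq:tangent} and \eqref{eq:vanish}. Therefore
\begin{equation}\label{eq:u}
u(x)=\kappa(w^\top x)+N(Px),\qquad\kappa(t)=at^+-bt^- .
\end{equation}
Here $P$ is the projection onto the blocks with $\gamma_i>0$, which may be zero, and $N=\sum_i\gamma_iN_i$. Fix $v_0\in E_{(1)}$ with $w^\top v_0=1$. Convexity gives $a\ge b$. Then $\pair{\partial_{v_0}u}F>0$ gives $a>0$, and $b>0$ follows because $u$ takes negative values.

We next identify $\rho$. Let $V$ be bounded with $\E[u_\tau(V)]=0$. Put $Z=\kappa^{-1}(u_\tau(V))$ and $X_\eps=Zv_0+\eps G$. The vector $PT(X)$ consists of Fr\'echet means of blocks of $PX$, so $PT(X_\eps)=\eps PT(G)$. Hence
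\[
u(X_\eps-T(X_\eps))=\kappa\big(Z+\eps w^\top G-r(X_\eps)\big)+\eps N\big(PG-PT(G)\big).
\]
The left-hand side has mean zero, $\E[\kappa(Z)]=0$, and $\kappa$ is increasing and bi-Lipschitz. It follows that $r(X_\eps)\to0$ as $\eps\downarrow0$, and then that $\Lambda(X_\eps-T(X_\eps))\to V$ in $L^s$. The constraint in \eqref{eq:R} is continuous in $k$, so it is binding at a cheapest allocation. Continuity of $\rho$ now gives $\rho(V)=0$.

By cash-invariance and density, $\rho$ is the $\tau$-expectile. A symmetric $V$ with values $\pm1$ has $\rho(V)=\rho(-V)=2\tau-1$, so subadditivity gives $\tau\ge1/2$.

If $P=0$, we are in case (a). Otherwise, take $x$ with $Px\ne0$ and $w^\top x=0$. By \eqref{eq:u}, the function $t\mapsto u(x+tv_0)$ crosses zero at some $t_0<0$, with slope $b$. So $t\mapsto\Lambda(x+tv_0)$ has left slope $b/(1-\tau)$ and right slope $b/\tau$ at $t_0$. Convexity of $\Lambda$ forces $\tau\le1/2$. Hence $\rho=\E$ and $\Lambda=2u$, which is case (b).

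\medskip\noindent\emph{Necessity in (ii).}
Now $0\in R(X)$ means $\mathbb P(\Lambda(X)>0)\le\alpha$. This probability does not change when the coupling moves mass within $\{\Lambda>0\}$ or within $\{\Lambda<0\}$. Arguing as above, with shifts in both directions, we find that $\ph_F$ is almost everywhere constant on each of these sets. The remaining set $\{\Lambda=0\}$ is the boundary of a convex set, and so is null.

Since $W$ contains no non-zero constant, all $\ph_F$ are non-zero multiples of a single function $u=\one_{\{\Lambda>0\}}-c$. Thus \eqref{eq:tangent} holds again. This time $\partial_vu$ has degree $-1$, so it is zero. The set $\{\Lambda\le0\}$, which is closed and convex with non-empty interior, is therefore invariant under translation by every $v$ with $w^\top v=0$. In particular $\Lambda(\pm v)\le0$, and subadditivity gives $\Lambda(x+v)=\Lambda(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:EARcont}]
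The properties \eqref{eq:axioms} are inherited from $R$. Let $F_\nu\to F$ in $\M^d$. The laws converge weakly and with all moments, so there are versions with $X_\nu\to X$ in $L^s$. Since $\rho$ and $\Lambda$ are Lipschitz,
\[
\eps_\nu=\sup_k\big|\rho(\Lambda(X_\nu-k))-\rho(\Lambda(X-k))\big|\to0 .
\]
Choose $e$ with $\Lambda(-e)=-1$. By sublinearity, $R(X)+\eps_\nu e\subseteq R(X_\nu)$ and $R(X_\nu)+\eps_\nu e\subseteq R(X)$. Hence $EAR_w(F_\nu)+\eps_\nu e$ is a minimising sequence for $w^\top k$ on the closed convex set $R(X)$. The minimiser is unique, so the sequence converges to $EAR_w(F)$.
\end{proof}

\end{document}
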